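# A triangle-inequality proof of the 2-approximation for Max-k-Ordering

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kenkre, Pandit, Purohit and Saket proved that Max-$k$-Ordering has a polynomial-time 2-approximation for every $k$. We derive their theorem in a few lines from the fact that $X<Y$ implies $X<Z$ or $Z<Y$. The same fact gives a one-line analysis of their rounding scheme. It also shows that their linear program can be replaced by one greedy pass over the vertices.

## 1. Introduction

An instance of **Max-$k$-Ordering** is a digraph $(V,A)$ with $n$ vertices, $m$ edges and nonnegative rational edge weights $w_e$, together with an integer $k\in\{2,\dots,n\}$. The *value* of a labeling $\ell:V\to[k]$ is the total weight of the edges $(u,v)$ with $\ell(u)<\ell(v)$. Let OPT be the maximum value. Loops never contribute, so we delete them.

**Theorem 1** (Kenkre, Pandit, Purohit and Saket [6, Theorem 1]). *There is a polynomial-time algorithm that, given any weighted digraph and any $k\in\{2,\dots,n\}$, finds a labeling of value at least $\mathrm{OPT}/2$.*

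### Previous work

A uniformly random labeling gives ratio $2k/(k-1)$. The case $k=2$ is Max-DiCut. There, simple 2-approximations are known [1, 4, 8], and semidefinite programming does better.

For general $k$, the only proof of Theorem 1 that I know is the original one, which is also the reference given in the recent paper [5]. It solves the standard LP relaxation. Following Trevisan [8], it then labels each vertex from the average of its LP distribution and the uniform distribution.

Let $z$ be the LP value of an edge, and let $\pi$ be the probability that the edge goes forward when its ends are sampled independently from their LP distributions. The analysis in [6] has three steps.

1. It proves $\pi\ge \frac{k}{2(k-1)}z^2$. This is done by expanding products of row and column sums of a matrix and reducing to a quadratic form indexed by pairs of labels. The form is shown to be positive semidefinite using the vertices of a regular simplex.
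2. It bounds the cross terms between the LP and uniform distributions by double counting.
3. It combines these bounds by the AM–GM inequality.

Earlier, Grandoni, Kociumaka and Włodarczyk [3] gave a short proof of the weaker bound $\pi\ge z^2/2$. Balancing that bound against a uniformly random labeling gives only the ratio $2\sqrt{k/(k-1)}$.

### What is new

**Section 2 is a complete proof of Theorem 1 that uses none of these three steps.** The algorithm is deterministic, and the only outside result used is that linear programs can be solved in polynomial time.

The proof needs only the linear bound $z\le\pi+\frac{k-1}{2k}$. This is a tangent line of the quadratic bound in step 1. The new observation is that it suffices, and that it follows directly from the triangle inequality for an order.

Two supplements follow. Neither is needed for Theorem 1.

- Section 3 recovers the edge-by-edge guarantee for the rounding scheme of [6].
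- Section 4 removes the LP, giving a deterministic 2-approximation with $O(mk+nk^2)$ arithmetic operations. To my knowledge, no LP-free 2-approximation was known for general $k$.

The separate results of [6] on label lists, integrality gaps and edge deletion are not treated here.

## 2. The proof

For distributions $p,q$ on $[k]$, let
$$P(p,q)=\sum_{i<j}p_iq_j$$
be the probability that a sample from $p$ is smaller than an independent sample from $q$. Let $U$ be the uniform distribution on $[k]$.

**Two inequalities.** Let $X\sim p$ and $Y\sim q$ have any joint distribution, and let $r$ be any distribution on $[k]$. Draw $Z\sim r$ independently of $(X,Y)$. If $X<Y$, then $X<Z$ or $Z<Y$. Hence
$$\Pr[X<Y]\le P(p,r)+P(r,q). \tag{1}$$
Also, since $\sum_i r_i^2\ge 1/k$,
$$P(r,r)=\tfrac12\Big(1-\sum_i r_i^2\Big)\le \tfrac12\Big(1-\tfrac1k\Big)=P(U,U). \tag{2}$$

**The relaxation.** Solve the standard LP. Its variables are a distribution $x^v$ on $[k]$ for each vertex $v$, and a distribution $y^e$ on $[k]^2$ with marginals $x^u$ and $x^v$ for each edge $e=(u,v)$. It maximizes
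$$\sum_e w_ez_e,\qquad\text{where } z_e=\sum_{i<j}y^e_{ij}.$$
The LP has polynomial size. Every labeling gives a feasible solution made of point masses, so the optimum satisfies $\mathrm{LP}\ge\mathrm{OPT}$.

Labeling each vertex $v$ independently from $x^v$ has expected value
$$F(x)=\sum_{e=(u,v)}w_e\,P(x^u,x^v).$$
Write $F(U)$ for this quantity when every vertex uses $U$.

**The analysis.** For an edge $e=(u,v)$, apply (1) with $(X,Y)\sim y^e$ and $r=x^v$, and then apply (2):
$$z_e\;\le\;P(x^u,x^v)+P(x^v,x^v)\;\le\;P(x^u,x^v)+P(U,U). \tag{3}$$
Multiplying by $w_e$ and summing gives
$$\mathrm{OPT}\le\mathrm{LP}\le F(x)+F(U).$$
So one of the two random labelings has expected value at least $\mathrm{LP}/2$.

**Derandomization.** The function $F$ is affine in each vertex's distribution. Replacing that distribution by the best of the $k$ point masses therefore does not decrease $F$. Do this for each vertex in turn, starting from whichever of $x$ and $U$ has the larger $F$. The result is a labeling of value at least $\mathrm{LP}/2\ge\mathrm{OPT}/2$. This proves Theorem 1. ∎

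Taking the better of LP rounding and a random assignment is a classical device. Goemans and Williamson [2] used it for MAX SAT, and [3] used it for orderings with label lists.

## 3. The original rounding scheme

**Corollary 2** ([6, Theorem 5]). *If each vertex $v$ is labeled independently from $(x^v+U)/2$, then every edge $e=(u,v)$ goes forward with probability at least $z_e/2$.*

*Proof.* By bilinearity of $P$, the probability is
$$\tfrac14\big[P(x^u,x^v)+P(U,U)\big]+\tfrac14\big[P(x^u,U)+P(U,x^v)\big].$$
The first bracket is at least $z_e$ by (3). The second is at least $z_e$ by (1) with $r=U$. ∎

## 4. Removing the linear program

**Theorem 3.** *A labeling of value at least $\mathrm{OPT}/2$ can be found deterministically, without linear programming, using $O(mk+nk^2)$ arithmetic operations on numbers of polynomial bit length.*

*Proof.* By the derandomization in Section 2, it suffices to find distributions $x=(x^v)$ with $\mathrm{OPT}\le F(x)+F(U)$.

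**A sufficient condition.** Fix any order of the vertices. For each edge $e$, let $r^e$ be the distribution that $x$ assigns to its earlier endpoint. Write $\delta_i$ for the point mass at $i$, and define the *score* of label $i$ at vertex $v$ by
$$h_v(i)=\sum_{e\text{ leaving }v}w_e\,P(\delta_i,r^e)+\sum_{e\text{ entering }v}w_e\,P(r^e,\delta_i).$$

Suppose that every $x^v$ is supported on labels of maximum score at $v$. Let $\ell^*$ be an optimal labeling. On each edge $e=(u,v)$, apply (1) with $X=\ell^*(u)$, $Y=\ell^*(v)$ and $r=r^e$. This gives the first inequality in
$$
\begin{aligned}
\mathrm{OPT}&\le\sum_v h_v(\ell^*(v))\le\sum_v\sum_i x^v_i\,h_v(i)\\
&=\sum_{e=(u,v)}w_e\big[P(x^u,r^e)+P(r^e,x^v)\big]\\
&=\sum_{e=(u,v)}w_e\big[P(x^u,x^v)+P(r^e,r^e)\big]\;\le\;F(x)+F(U).
\end{aligned}
$$
The last equality holds because $r^e$ is either $x^u$ or $x^v$. The last inequality is (2).

**Meeting the condition.** The scores at $v$ do not depend on the distributions of later vertices, so we can choose the distributions in order. When we come to choose $p=x^v$, the scores have the form
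$$h_v(i)=g(i)+a\sum_{j>i}p_j+b\sum_{j<i}p_j .$$
Here $g(i)$ is the contribution of the edges between $v$ and earlier vertices, which is already fixed. The number $a$ is the weight of the edges from $v$ to later vertices, and $b$ is the weight of the edges from later vertices to $v$.

Start from $p=0$, with scores given by this formula, and add mass in phases. At the start of a phase, let $i_1<\dots<i_s$ be the labels of maximum score. Increase each $p_{i_t}$ at rate
$$c_t=a^{s-t}b^{t-1},$$
where $0^0=1$. If $a=b=0$, use $c_t=1$ instead. These rates are nonnegative and not all zero.

The difference $h_v(i_{t+1})-h_v(i_t)$ changes at rate $bc_t-ac_{t+1}=0$, so the leading labels stay tied. If the total mass reaches 1, stop. If another label ties with the leaders first, start a new phase.

Only leaders receive mass, and a leader always remains a leader. Each new phase has more leaders than the previous one. After at most $k$ phases, $p$ is therefore a distribution supported on labels of maximum score.

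**Cost.** With prefix sums, computing $g$ takes $O(k)$ operations per edge, and each phase takes $O(k)$ operations. Derandomization takes $O((m+n)k)$ operations. The total is $O(mk+nk^2)$.

To bound the bit length, scale the weights to integers with sum $W\ge1$. (If all weights are zero, there is nothing to prove.) A phase ends when a gap closes, either a difference of two scores or $1-\sum_jp_j$. This gap is an integer combination of 1 and the masses placed so far, and it closes at a positive integer rate of at most $kW^k$. So each phase multiplies a common denominator of all the masses by at most $kW^k$. There are at most $nk$ phases in all, so every number has $O(nk^2\log(2W))$ bits. ∎

Fixing the vertices one at a time with a balanced random choice is in the spirit of the double greedy algorithm for submodular maximization [1], and of its treatment as one small game per coordinate [7]. No result of those papers is used here.
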